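\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}

\begin{document}

\title{Algebraic relations among the graph series of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all algebraic relations among the graph series $H_k(q)$ of the paths with $k$ vertices.
Three quadratic identities give $H_k$ for $k \equiv 1,2,3 \bmod 5$, and the remaining series are algebraically independent.
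Hence no finitely generated ring contains all $H_k$, which settles a question of Bringmann, Jennings-Shaffer, and Milas.
We also prove their conjecture on the growth of $H_k(q)$ as $q \to 1$, and we show that $H_k$ can be written in terms of quantum modular forms of depth one only for $k \le 8$.
\end{abstract}

\maketitle

Graph series are $q$-hypergeometric sums that occur as Hilbert series of arc spaces and as characters of vertex algebras; see, e.g., \cite{BJM}.
With $(a)_n := (1-a)(1-aq)\cdots(1-aq^{n-1})$, the \emph{graph series} of the path with $k$ vertices (the Dynkin diagram $A_k$) is
\[
  H_k := \sum_{n_1,\dots,n_k \ge 0} \frac{ q^{\,n_1n_2 + \dots + n_{k-1}n_k + n_1 + \dots + n_k} }{ (q)_{n_1} \cdots (q)_{n_k} } \, .
\]
We put $H_{-1} := H_0 := 1$ and $p := (q)_\infty$. The three shortest paths give
\[
  H_1 = \frac1p \, , \qquad H_2 = \frac{1}{(1-q)p} \, , \qquad H_3 = \frac{1-p}{qp^2} \, .
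\]
The next two bring in the divisor series and a sum of tails studied by Zagier \cite{Zagier},
\[
  D := \sum_{n \ge 1} \frac{q^n}{1-q^n} \, , \qquad
  G := \sum_{n \ge 0} \bigl( (q)_n - p \bigr) = p \sum_{n \ge 1} \frac{q^n}{(q)_n(1-q^n)} \, ,
\]
namely, $H_4 = D/(qp^2)$ and $H_5 = G/(qp^3)$. After that, nothing new appears for a while:
\[
  H_6 = \frac{2D-1+p}{qp^3} \, , \qquad
  H_7 = \frac{pD+G-1+p}{q(1-q)p^4} \, , \qquad
  H_8 = \frac{3D-2G-1+p}{q^2p^4} \, .
\]
(The formulas for $k \le 6$ are in \cite[Section 7]{JM}, and those for $k=7,8$ are \cite[Theorem 1.1]{BJM}. We know of no earlier evaluation of a longer path.)

On the strength of these formulas, Bringmann, Jennings-Shaffer, and Milas \cite[Section 1]{BJM} raised the possibility that all $H_k$ lie in one finitely generated ring.
We will show that they do not, by finding all algebraic relations among the $H_k$.
Theorem \ref{thm:rel} lists the relations, and our main result, Theorem \ref{thm:indep}, says that there are no others.
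For $-1 \le i \le 3$, let
\[
  F_i = F_i(u) := \sum_{n \ge 0} H_{5n+i} \, u^n .
\]

\begin{theorem}\label{thm:rel}
We have
\begin{align*}
  p \, F_1 &= F_{-1}^2 - u F_0F_3 \, , \\
  (1-q) \, p \, F_2 &= F_{-1}F_0 - u F_1F_3 \, , \\
  q \, p \, F_3 &= F_{-1}F_1 - F_0^2 \, .
\end{align*}
\end{theorem}

Thus each $H_k$ with $k \equiv 1,2,3 \bmod 5$ is a polynomial over $\mathbb{Q}(q)$ in $H_1$ and the $H_l$ with $l<k$ and $l \equiv 0,4 \bmod 5$.
The coefficients of $u$ recover the formulas for $H_6$, $H_7$, and $H_8$, and those of $u^2$ read
\begin{align*}
  p \, H_{11} &= 2H_9 + H_4^2 - H_8 - H_3H_5 \, , \\
  (1-q) \, p \, H_{12} &= H_9 + H_{10} + H_4H_5 - H_1H_8 - H_3H_6 \, , \\
  q \, p \, H_{13} &= H_{11} + H_4H_6 + H_1H_9 - 2H_{10} - H_5^2 \, .
\end{align*}
Here and below, power series in variables such as $u$ are formal, and analytic statements about them refer to each coefficient separately.

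\begin{proof}[Proof of Theorem \ref{thm:rel}]
Fix $0<|q|<1$, write $\mu_n := q^n/(q)_n$, and define an operator on bounded sequences by
\[
  (Tf)(n) := \sum_{m \ge 0} \mu_m \, q^{nm} f(m) \, .
\]
Let $\chi := (1,0,0,\dots)$ and $f_k := T^{k+1}\chi$. Then $f_0 = 1$, and for $k,l \ge 0$,
\begin{equation}\label{eq:fk}
  f_k(0) = H_k \, , \qquad \lim_{n \to \infty} f_k(n) = H_{k-1} \, , \qquad \sum_{n \ge 0} \mu_n f_k(n) f_l(n) = H_{k+l+1} \, .
\end{equation}
Denote by $T_k(n,m)$ the kernel of $T^k$ with respect to the weights $\mu_m$.
The $q$-binomial theorem \cite[Theorem 2.1]{Andrews} gives
\[
  T_2(n,m) = \frac{(q)_{n+m}}{p} \, , \qquad T_3(n,m) = \frac{(q)_n(q)_m}{p \, (q)_{n+m+1}} \, ,
\]
and therefore
\[
  T_5(n,m) = \frac{(q)_m}{qp^2} \sum_{i \ge 0} \frac{ q^{i+1} (q)_{i+n} }{ (q)_{i+m+1} } \, .
\]
For $n=0$ this sum enumerates the partitions whose parts differ by at most $m$. It is a divisor series for $m=0$ and is rational for $m>0$ \cite{ABR}, and the rationality can be proved by telescoping \cite{Chapman}.
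The same works for every $n$, because
\[
  (q^m-q^n) \, \frac{ q^{i+1} (q)_{i+n} }{ (q)_{i+m+1} } = \frac{(q)_{i+n+1}}{(q)_{i+m+1}} - \frac{(q)_{i+n}}{(q)_{i+m}} \, .
\]
Let $\phi(z) := 1/(qz)_\infty$, so that $\phi(q^n) = (q)_n/p = f_1(n)$. Then
\begin{equation}\label{eq:T5}
  T_5(n,m) = \frac{1}{qp} \, \frac{ \phi(q^n)-\phi(q^m) }{ q^n-q^m } \quad (n \ne m), \qquad
  T_5(n,n) = \frac{\phi'(q^n)}{qp} \, ,
\end{equation}
where the second formula is just the logarithmic derivative of $\phi$.

A kernel of this shape is integrable in the sense of \cite{IIKS}, and we attach a matrix function to it as in \cite{Borodin}. Let
\[
  g(n) := \sum_{r \ge 0} u^r \binom{ f_{5r}(n) }{ f_{5r+1}(n) } , \qquad
  M(z) := I + \frac{u}{qp} \sum_{n \ge 0} \frac{\mu_n}{z-q^n} \, g(n) \, \bigl( -\phi(q^n), \ 1 \bigr) ,
\]
\[
  \Psi(z) := M(z) \diag\bigl(1,\phi(z)\bigr) \, , \qquad v := \frac{u}{qp^2} \, , \qquad J := \binom11 (-1, \ 1) \, .
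\]
By \eqref{eq:T5} and $g = \binom{f_0}{f_1} + uT^5g$, the vector $\Psi(z)\binom11$ is regular at $z=q^n$, with value $g(n)$.
The residue of $\Psi$ at this point is $vq^n g(n)\,(-1,\ 1)$. Hence
\begin{equation}\label{eq:local}
  \Psi(z) \Bigl( I - \frac{vz}{z-q^n} \, J \Bigr) \quad \text{is regular at } z=q^n \text{ for all } n \ge 0 .
\end{equation}
The definition of $M$ shows that
\begin{equation}\label{eq:M0}
  M(z) = O\bigl( \log|1/z| \bigr) \quad \text{as } z \to 0 \text{ with } \inf_n |zq^{-n}-1| \text{ bounded below}.
\end{equation}
From \eqref{eq:fk} and $f_2(n) = 1/(p(1-q^{n+1}))$ we also get
\begin{equation}\label{eq:Minf}
  M(z) = I + \frac{u}{qpz} \begin{pmatrix} -F_2 & F_1 \\ -F_3 & F_2 \end{pmatrix} + O(z^{-2}) \, , \qquad
  M(1/q) \binom01 = \binom{uF_3}{F_{-1}} .
\end{equation}

Since $J^2=0$, \eqref{eq:local} implies that $\det M$ has no poles in $\CC^*$. So $\det M = 1$, by \eqref{eq:M0} and \eqref{eq:Minf}.
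For the same reasons,
\[
  A(z) := \Psi(qz) \, \Psi(z)^{-1} = M(qz) \diag(1,1-qz) \, M(z)^{-1}
\]
is holomorphic in $\CC$ apart from a simple pole at $1/q$.
Its residue and its behavior at infinity can be read off from \eqref{eq:Minf}, and so
\begin{equation}\label{eq:A}
\begin{split}
  A(z) = \begin{pmatrix} 1 & 0 \\ 0 & 1-qz \end{pmatrix}
  &- \frac{u}{qp} \begin{pmatrix} 0 & F_1 \\ qF_3 & (1-q)F_2 \end{pmatrix} \\
  &+ \frac{v}{1-qz} \binom{F_0}{F_1} (F_{-1}, \ -uF_3) \, .
\end{split}
\end{equation}
Letting $n \to \infty$ in $g(n+1) = A(q^n)\,g(n)$, we see that $A(0)$ fixes $\binom{F_{-1}}{F_0}$.
The top entry of this equation is the first identity of the theorem.
As $\det A(0)=1$, the trace of $A(0)$ is $2$, which is the second identity.
The bottom entry now becomes $qF_{-1}F_3 = F_1^2-(1-q)F_0F_2$. Multiplying by $p$ and inserting the first two identities yields the third.
\end{proof}

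The operator $T$ also controls the growth of $H_k$.
It was conjectured in \cite[Section 3]{BJM} that for $q=e^{-t}$ and $t \to 0^+$ the function $p^nH_{2n-1}$ tends to a positive limit, and that $p^nH_{2n} \sim (a_n + c_n \log t)/t$ for some constants $a_n$, $c_n$.
This was known for $n \le 4$. (The conjecture is printed with $c_n>0$, evidently a slip, as the known cases have $c_n = 1-n$.)
Let $\gamma$ be Euler's constant.

\begin{theorem}\label{thm:growth}
Let $n \ge 2$ and $q=e^{-t}$. As $t \to 0^+$,
\[
  p^n H_{2n-1} = 1 + O\bigl( t\,|\log t| \bigr) \, , \qquad
  p^n H_{2n} = (n-1) \, \frac{\gamma-\log t}{t} + O\bigl(\log^2 t\bigr) \, .
\]
\end{theorem}

\begin{proof}
We use the classical estimate $D = (\gamma-\log t)/t+O(1)$ and abbreviate $\ell := t\,|\log t|$.
The operator $U := pT^2$ is given by $(Uf)(i) = \sum_m q^m (q^{m+1})_i \, f(m)$, and so it preserves inequalities.
Let $\beta(0):=0$ and $\beta(i) := 1/(1-q^i)$ for $i \ge 1$. We claim that, uniformly in $i$,
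\begin{equation}\label{eq:U}
  U\chi = \chi + O(t^2) \, \beta \, , \qquad U\beta = D\chi + \bigl( 1+O(\ell) \bigr) \beta \, .
\end{equation}
The first estimate holds because $(q)_i(1-q^i) \le 2t^2$.
For the second, $(U\beta)(0)=D$, and for $i \ge 1$,
\[
  (U\beta)(i) = \sum_{m \ge 1} q^{m+1}(q^{m+2})_{i-1} + (1-q) \sum_{m \ge 1} \frac{ q^m (q^{m+2})_{i-1} }{ 1-q^m } \, .
\]
The first term telescopes to $(1-(q^2)_i)\,\beta(i) = (1+O(t))\,\beta(i)$.
The second term is $(1-q)D = O(\ell)\,\beta(1)$ if $i=1$. If $i \ge 2$, it is at most
\[
  3(1-q) \sum_{m \ge 1} q^m (q^{m+3})_{i-2} \le 3tq^{-2} \beta(i-1) \le 6tq^{-2}\beta(i) \, .
\]
This proves \eqref{eq:U}. By \eqref{eq:T5} we have $p^2f_4 = (1+O(t))(D\chi+\beta)$. Since $t^2D=O(\ell)$, induction on $n$ gives
\[
  p^nf_{2n-1} = \bigl(1+O(\ell)\bigr)\chi + O(t^2)\,\beta \, , \qquad
  p^nf_{2n} = \bigl(1+O(\ell)\bigr) \bigl( (n-1)D\chi+\beta \bigr) .
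\]
Now evaluate at $0$.
\end{proof}

We turn to the two residue classes that Theorem \ref{thm:rel} leaves undetermined.
From now on $q=e^{2\pi i\tau}$ and $\eta = q^{1/24}p$, and $j$ is the modular invariant.
Let $K$ be the field of meromorphic functions on the sector $\cS := \{ \tau : |\arg\tau|<\pi/8 \}$, and let $\cM \supset K$ be the field of meromorphic functions on the upper half of $\cS$.
Thus $K$ contains $\CC(\tau,q)$, and $\cM$ contains all our $q$-series.

\begin{theorem}\label{thm:indep}
The series $H_1$ and $H_4, H_5, H_9, H_{10}, H_{14}, H_{15}, \dots$ are algebraically independent over $K(j)$.
In particular, all algebraic relations among the $H_k$ over $\CC(q)$ follow from Theorem \ref{thm:rel}, and no finitely generated commutative $\CC(q)$-algebra contains all $H_k$.
\end{theorem}

For example, with $S_m := \sum_{n \ge 1} q^n (q)_n^m/(1-q^n)^2$, equations \eqref{eq:fk} and \eqref{eq:T5} give
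\begin{equation}\label{eq:H9}
  q^2p^4H_9 = D^2 + S_{-1} - 2S_0 + S_1 \, ,
\end{equation}
and Theorem \ref{thm:indep} says that this series is transcendental over $\CC(q,j,p,D,G)$.

One might hope to handle each further path by admitting more functions like $D$ and $G$, which are quantum modular forms.
To rule this out, consider the endomorphisms
\[
  (\sigma_1 f)(\tau) := f(\tau+1) \, , \qquad (\sigma_2 f)(\tau) := f\Bigl( \frac{\tau}{\tau+1} \Bigr)
\]
of $K$ and of $\cM$.
We say that a function has \emph{depth one} if it is an entry of a vector $\mathbf f$ over $\cM$ for which $\sigma_1\mathbf f - Q_1\mathbf f$ and $\sigma_2\mathbf f - Q_2\mathbf f$ have entries in $K(p)$, where $Q_1$ and $Q_2$ are complex matrices that generate a finite group.
The elements of $K(p)$ and the modular functions of any level have depth one.
The definition is modeled on mock and false theta functions divided by a suitable power of $\eta$, whose errors of modularity are given by integrals that continue across the positive real axis.

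\begin{theorem}\label{thm:depth}
The series $H_k$ is algebraic over the field generated by all functions of depth one if and only if $k \le 8$.
\end{theorem}

Both theorems rest on a transformation law, which says that $\sigma_2$ moves the curve parametrized by $F_{-1}$ and $F_0$ through a change of coordinates in the plane.
We write $\tilde f := \sigma_2f$ and $b := \tau+1$, so that $q=e^{2\pi ib}$ and $\tilde q=e^{-2\pi i/b}$, and we put
\[
  \partial_m f := b^{-m}\tilde f-f \, , \qquad
  \lambda := \frac{\tilde q\,\tilde p^2}{b\,q\,p^2} \, , \qquad
  x_m := \frac{w^m}{p} \, F_{m-3}(w^5) \, .
\]
By the transformation law of $\eta$, both $\tilde p/p$ and $\lambda$ are holomorphic and nonzero on $\cS$, and $\lambda^{12} = (\tilde q/q)^{11}$.
We give the variables $x$ and $y$ the \emph{degrees} $2$ and $3$.

\begin{proposition}\label{prop:law}
There are series $R_1 = x+\cdots$ and $R_2 = y+\cdots$ in $K[[x,y]]$, whose terms have degrees congruent to $2$ and $3$ modulo $5$, respectively, such that
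\begin{equation}\label{eq:law}
  \frac{w^2}{p} \, \tilde F_{-1}(\lambda w^5) = R_1(x_2,x_3) \, , \qquad
  \frac{w^3}{p} \, \tilde F_0(\lambda w^5) = R_2(x_2,x_3) \, .
\end{equation}
Moreover, with $h := G/p+D-\frac12$,
\begin{equation}\label{eq:small}
  \partial_1D \in K \, , \qquad \partial_1h \in Kp^{-1} , \qquad \partial_2S_{-1} \in K[p^{-1},D,h] \, .
\end{equation}
\end{proposition}

The first statement in \eqref{eq:small} is known \cite{BC}, and the second reflects Zagier's theorem that $ph$ is essentially a partial theta series \cite[Theorem 2]{Zagier}.
Our proof follows the principle, developed for $q$-holonomic modules in \cite{GW}, that the quotient of two fundamental matrices at $q$ and $\tilde q$ should continue across the real axis.

\begin{proof}
Put $z := e^{2\pi ibs}$ and $\tilde z := e^{2\pi is}$. The function
\[
  \Phi(s) := \frac{\phi(z)}{\tilde\phi(\tilde z)} = \prod_{n \ge 1} \frac{1-\tilde q^n\tilde z}{1-q^nz}
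\]
is, up to an affine change of variable, the reciprocal of Faddeev's quantum dilogarithm.
We need the following standard facts; see, e.g., the appendix of \cite{AK}.
The function $\Phi$ continues meromorphically to all $\tau \in \cS$, it satisfies $\Phi(s+1)=(1-qz)\Phi(s)$, and its zeros and poles lie in
\[
  \Lambda := \{ n-m/b : \ n,m \in \mathbb Z, \text{ and } n \ge 0 > m \text{ or } m \ge 0 > n \} \, .
\]
Furthermore, $\Phi \to 1$ as $\im s \to +\infty$ in a vertical strip, and $\log\Phi = \pi ibs^2+O(|s|)$ as $s \to \infty$ with $|\arg(is)| \le \pi/3$. Both estimates are locally uniform in $\tau$.

Let $\tau$ vary in a small disc in $\cS$, on which $0<\theta<\re(1/b)-|\im(1/b)|$ for some fixed $\theta$. With $s_- := \max(0,-\im s)$, define
\[
  \cD := \{ -1-s_- < \re s < \theta+s_- \} \, , \qquad
  \cD_\pm := \{ -1 < \re s \mp s_- < \theta \} \, .
\]
So $\cD$ is a strip that widens downward, and $\cD_-$ and $\cD_+$ are bent strips along its left and right sides.
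All estimates below are uniform at a positive distance from the boundary of the region in question, and locally uniform in $\tau$.
The region $\cD$ avoids $\Lambda$, and hence $1-qz \ne 0$ on $\cD\cap(\cD-1)$.
At the lower end of $\cD$, both $|z|$ and $|\tilde z|$ grow exponentially. The function $\Phi$ decays like a Gaussian at the lower end of $\cD_-$, and so does $1/\Phi$ in $\cD_+$.

Call a holomorphic vector $E=\binom{E_1}{E_2}$ on $\cD$ \emph{small} if
\begin{equation}\label{eq:bound}
  E(s) = O\bigl( (1+|s|)^c \, (1+|\Phi(s)|) \bigr) \quad \text{for some } c,
\end{equation}
$E_1 \to 0$ at the lower end of $\cD_-$, and $E_2/\Phi \to 0$ at the lower end of $\cD_+$.
For a given $r$, the equation
\begin{equation}\label{eq:step}
  E(s+1) = \diag(1,1-qz) \, E(s) + r(s)
\end{equation}
has at most one small solution. Indeed, if $r=0$, then $E_1$ and $E_2/\Phi$ extend to entire periodic functions of polynomial growth that tend to $0$ downward.

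\smallskip\noindent\emph{Step 1: a solution for $\im\tau>0$.}
Form $\Psi$ with $(q,u)$ and $\tilde\Psi$ with $(\tilde q,\lambda u)$, so that $\tilde v=v/b$, and let
\[
  \Omega(s) := \Psi(z) \, \tilde\Psi(\tilde z)^{-1} = M(z) \diag\bigl(1,\Phi(s)\bigr) \, \tilde M(\tilde z)^{-1} .
\]
Then $\Omega(s+1)=A(z)\,\Omega(s)$.
Poles can only occur at the points $s_0=n-m/b$, where $z=q^n$ and $\tilde z=\tilde q^m$.
If $n,m<0$, all three factors on the right are regular at $s_0$.
If $n,m \ge 0$, then $vz/(z-q^n)$ and $\tilde v\tilde z/(\tilde z-\tilde q^m)$ have the same residue $v/(2\pi ib)$ at $s_0$, and $\Omega$ is regular by \eqref{eq:local}.
Thus $\Omega$ is holomorphic off $\Lambda$.
By \eqref{eq:M0} and the maximum principle, it grows at most polynomially at the upper end of $\cD$.
Together with \eqref{eq:Minf}, this shows that the columns of $\Omega-\diag(1,\Phi)$ are small.

Now put $u=w^5$ and $\widehat\Omega := \diag(1,w)\,\Omega\,\diag(1,w)^{-1}$. This is a power series in $w$ with constant term $\diag(1,\Phi)$. By \eqref{eq:A} it satisfies
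\begin{equation}\label{eq:hat}
  \widehat\Omega(s+1) = \bigl( \diag(1,1-qz)+B \bigr) \, \widehat\Omega(s) \, ,
\end{equation}
where
\[
  B = -\frac1q \begin{pmatrix} 0 & x_4 \\ qx_6 & (1-q)x_5 \end{pmatrix} + \frac{1}{q(1-qz)} \binom{x_3}{x_4} (x_2, \ -x_6) \, .
\]
Theorem \ref{thm:rel} expresses $B$ through $x=x_2$ and $y=x_3$ alone:
\begin{equation}\label{eq:xy}
  x_4 = \frac{qx^2+y^3}{q+xy} \, , \qquad x_6 = \frac{x^3-y^2}{q+xy} \, , \qquad (1-q)x_5 = xy-x_4x_6 \, .
\end{equation}

\smallskip\noindent\emph{Step 2: a solution for all $\tau \in \cS$.}
Using \eqref{eq:xy}, regard $B$ as a power series in independent variables $x,y$. Its coefficients lie in $\mathbb Z[q^{-1},(1-qz)^{-1}]$, and it has no constant term.
We construct a solution $\Theta(s;x,y)$ of \eqref{eq:hat} with constant term $\diag(1,\Phi)$ whose other coefficients have small columns and are holomorphic in $\tau$.

We proceed by induction on the degree.
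A column $E$ of a new coefficient must satisfy \eqref{eq:step}, where $r=\binom{r_1}{r_2}$ is built from earlier coefficients and obeys \eqref{eq:bound} on $\cD\cap(\cD-1)$.
Let $\cD_\pm' := \cD_\pm\cap(\cD_\pm-1)$.
The bottom entries of all earlier coefficients decay exponentially at the lower end of $\cD_-'$. This is clear for the constant term, and otherwise it follows by dividing the bottom row of their equation \eqref{eq:step} by $1-qz$.
The top entries of earlier coefficients enter $r_1$ only with a factor $1/(1-qz)$.
Hence $r_1$ decays exponentially at the lower end of $\cD_-'$.
By \eqref{eq:bound}, so does $r_2(s)/\Phi(s+1)$ at the lower end of $\cD_+'$.

For a holomorphic function $f$ on $\cD_\pm'$ with such decay and with polynomial growth upward, put
\[
  (I_\pm f)(s) := \int \frac{f(\zeta)\,d\zeta}{1-e^{2\pi i(s-\zeta)}} \qquad (s \in \cD_\pm) .
\]
The path runs upward in $\cD_\pm'$, parallel to the boundary, and passes between $s-1$ and $s$.
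The kernel is bounded and decays exponentially as $\im(\zeta-s)\to+\infty$.
So $I_\pm f$ has polynomial growth, and it tends to $0$ downward by dominated convergence.
The residue at $\zeta=s$ gives $(I_\pm f)(s+1)-(I_\pm f)(s)=f(s)$. Thus we may take
\[
  E_1 := I_-r_1 \ \text{ on } \cD_- \, , \qquad E_2 := \Phi \cdot I_+\bigl( r_2/\Phi(\,\cdot+1) \bigr) \ \text{ on } \cD_+ \, ,
\]
and extend these functions to $\cD$ by
\[
  E_1(s) = E_1(s-m)+\sum_{l=1}^m r_1(s-l) \, , \qquad
  \frac{E_2(s)}{\Phi(s)} = \frac{E_2(s+m)}{\Phi(s+m)} - \sum_{l=0}^{m-1} \frac{r_2(s+l)}{\Phi(s+l+1)} \, .
\]
In each formula $m=O(1+|s|)$ steps suffice. Far down in $\cD$ we have $|\Phi(s+1)| \ge |\Phi(s)|$, and so \eqref{eq:bound} holds for $E$. This completes the induction.

By uniqueness, the solutions obtained for different discs and different $\theta$ agree.
So the coefficients of $\Theta$ and of its $s$-derivatives, evaluated at $s=0$ or at $s=1/b-1$, belong to $K$.
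By induction, the $(l,m)$ entry of $\Theta$, like that of $B$, only has terms of degree congruent to $l-m$ modulo $5$. The same is then true of $\Theta^{-1}$.

\smallskip\noindent\emph{Step 3: comparison.}
For $\im\tau>0$, uniqueness applied to successive powers of $w$ gives $\widehat\Omega(s)=\Theta(s;x_2,x_3)$.
Evaluate $\Psi\binom11=\Omega\tilde\Psi\binom11$ at $s=0$, and the second column of $M\diag(1,\Phi)=\Omega\tilde M$ at $s_*:=1/b-1$, where $z=1/q$ and $\tilde z=1/\tilde q$.
In view of \eqref{eq:Minf}, the results are
\[
  \binom{ w^3\tilde F_0(\lambda u)/p }{ * } = \widehat\Omega(0)^{-1}\binom{x_3}{x_4} , \qquad
  \binom{ * }{ w^2\tilde F_{-1}(\lambda u)/p } = \Phi(s_*)\,\widehat\Omega(s_*)^{-1}\binom{x_6}{x_2} .
\]
This proves \eqref{eq:law}.

Next, $\Phi'(0)/\Phi(0) = -2\pi ib\,\partial_1D$, and so $\partial_1D \in K$.
Finally, compare the coefficients of $w^4$ in the upper right entries of $\widehat\Omega$ and $\Theta(s;x_2,x_3)$.
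The only monomial of degree $4$ is $x^2$, and $\Phi(0)=\tilde p/p$. It follows that the Taylor coefficients of
\[
  \frac{\Phi(s)}{\Phi(0)} \, C(z) - \frac1b \, \tilde C(\tilde z)
\]
at $s=0$ lie in $Kp^{-1}$, where
\[
  C(z) := \sum_{n \ge 0} \frac{\mu_n}{z-q^n} = \frac{1}{z-1}+\frac Gp-S_{-1}\,(z-1)+\cdots .
\]
The constant term is $-\partial_1h$, and the coefficient of $s$ lies in $2\pi ib\,\partial_2S_{-1}+K\,G/p+K$. This proves \eqref{eq:small}.
\end{proof}

We also need to know how the other terms of \eqref{eq:H9} transform.
The Eisenstein series $1-24S_0$ is quasimodular of weight $2$, so $\partial_2S_0 \in K$.
The series $S_1/p$ generates Andrews's smallest parts function. Let $N := S_1+2S_0-\frac1{12}$.
Bringmann \cite{Bringmann} proved (see \cite{AA} for this formulation) that, for a certain constant $c$,
\[
  N(\tau) + c\,\eta(\tau) \int_{-\bar\tau}^{i\infty} \frac{\eta(\zeta)\,d\zeta}{(\zeta+\tau)^{3/2}}
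\]
transforms like a modular form of weight $2$ on $\SL$. The substitution $\zeta \mapsto \zeta/(1-\zeta)$ then gives
\begin{equation}\label{eq:N}
  \partial_2N = \eta\,\psi \, , \qquad \psi(\tau) := c \int_1^{1+i\infty} \frac{\eta(\zeta)\,d\zeta}{(\zeta+\tau)^{3/2}} \in K \, .
\end{equation}
Here $\psi \ne 0$, since there is no nonzero holomorphic modular form of weight $2$ on $\SL$.

\begin{lemma}\label{lem:four}
Let $\EE \supset \cM$ be a field to which $\sigma_1$ and $\sigma_2$ extend as endomorphisms, and let $\cC$ be the subfield fixed by both.
Then $p$, $D$, $h$, and $N$ are algebraically independent over the compositum $K\cC$.
\end{lemma}

\begin{proof}
Say that $f$ has \emph{weight} $m$ if $\sigma_1f=f$ and $\sigma_2f=b^mf$.
If a nonzero $\kappa \in K$ has weight $m$, then
\[
  \kappa(\tau) = \kappa(\tau+n) = (b+n)^{-m} \, \kappa\Bigl( 1-\frac{1}{b+n} \Bigr) .
\]
As $\kappa$ is meromorphic at $1$, the right side has a limit in $\CC\cup\{\infty\}$ for $n \to \infty$ that does not depend on $\tau$. So $\kappa$ is constant and $m=0$.

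Let $P,Y_1,Y_2,Y_3$ be indeterminates that are fixed by $\sigma_1$, and on which $\sigma_2$ acts as it does on $p,D,h,N$ according to \eqref{eq:small} and \eqref{eq:N}. That is, with certain $\kappa_1,\kappa_2 \in K$,
\begin{gather*}
  \sigma_2P = (\tilde p/p)\,P \, , \qquad \sigma_2Y_1 = b\,(Y_1+\kappa_1) \, , \\
  \sigma_2Y_2 = b\,(Y_2+\kappa_2P^{-1}) \, , \qquad \sigma_2Y_3 = b^2(Y_3+q^{1/24}\psi P) \, .
\end{gather*}
Then $\Delta := qP^{24}$ has weight $12$. If $\kappa P^l \ne 0$ has weight $m$, then $\kappa^{24}q^{-l}$ has weight $24m-12l$. So $l=2m$ and $\kappa \in \CC q^{l/24}$, and periodicity forces $24 \mid l$.
Hence the only elements of $K[P^{\pm1}]$ that have a weight are the constant multiples of powers of $\Delta$.

Suppose that the evaluation map from $(K\otimes_\CC\cC)[P^{\pm1},Y_1,Y_2,Y_3]$ to $\EE$ has a nonzero kernel.
This ring has a $K$-basis of terms $cP^lY^\alpha$, where $c$ runs through a $\CC$-basis of $\cC$.
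Choose $f \ne 0$ in the kernel of least total degree $d$ in the $Y_i$ and, subject to this, with the fewest terms of degree $d$.
After multiplying by a unit, we may assume that one of these terms is exactly $cY^\alpha$.
Let $m := \alpha_1+\alpha_2+2\alpha_3$. Then $\sigma_1f-f$ and $\sigma_2f-b^mf$ lie in the kernel and have fewer terms of degree $d$. So they vanish, and $f$ has weight $m$.

If $d=0$, this forces $f \in \cC$, which is absurd.
Otherwise we take $d-1$ suitable partial derivatives in the $Y_i$ and extract the coefficient of a basis element of $\cC$.
This produces a polynomial of degree one over $K[P^{\pm1}]$ that has a weight.
Its coefficients of $Y_1,Y_2,Y_3$ have weights too. After dividing by a multiple of a power of $\Delta$, we are in one of two cases, with $f_0 \in K[P^{\pm1}]$.

In the first case, $c_1Y_1+c_2Y_2+f_0$ has weight $1$ for some nonzero $(c_1,c_2) \in \CC^2$.
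Then $c_1D+c_2h+f_0(p)$ extends by periodicity to a meromorphic function of weight $1$ for $\SL$ on the upper half-plane. It vanishes, because $-I \in \SL$.
Let $\tau = 1+it/2\pi$ with $t \to 0^+$. Then $p$ decays faster than any power of $t$, while the coefficients of $f_0$ are meromorphic at $t=0$.
By \cite[Theorems 2 and 3]{Zagier}, $G$, and hence $ph$, is asymptotic to a divergent power series in $t$.
So $f_0$ contains no power of $P$ below $P^{-1}$, and its coefficient of $P^{-1}$ is asymptotic to $-c_2$ times that series. Hence this coefficient and $c_2$ both vanish.
Then $c_1D$ differs from a meromorphic function by $o(1)$, and $D \sim |\log t|/t$ gives $c_1=0$, a contradiction.

In the second case, $Y_3+f_0$ has weight $2$. The coefficient $\kappa$ of $P$ in $f_0$ is then periodic, and
\[
  \kappa = q^{1/24}\psi + b^{-2}\,(\tilde p/p)\,\kappa(1-1/b) \, .
\]
Replace $\tau$ by $\tau+n$ and let $n \to \infty$. The first term on the right tends to $0$.
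The second is zero or has the size of a half-odd power of $n$, since $|\tilde p/p| \asymp n^{1/2}$; so it tends to $0$ or $\infty$.
Thus $\kappa=0$ and $\psi=0$, again a contradiction.
\end{proof}

Lemma \ref{lem:four} provides four derivations, and we will see that their commutators separate all the series of Theorem \ref{thm:indep}.
The argument is an infinitesimal form of the Galois theory of difference equations \cite{vdPS}, but it needs no results from that theory.

\begin{proof}[Proof of Theorem \ref{thm:indep}]
We choose $\EE \supset \cM$ so that every system $\sigma_1W=Q_1W$, $\sigma_2W=Q_2W$ with $Q_1,Q_2 \in \mathrm{GL}_d(\EE)$ has a solution $W \in \mathrm{GL}_d(\EE)$.
(Adjoin a matrix of indeterminates for each system, let the system define the action of the $\sigma_i$ on it, and repeat countably often. No relations between $\sigma_1$ and $\sigma_2$ are imposed.)
Unipotent $2\times2$ systems show that every pair of equations $\sigma_ia=a+c_i$ is solvable in $\EE$. Note that $j \in \cC$.

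We call a derivation from a $\sigma_i$-stable field $F \supset K\cC$ into $\EE$ \emph{admissible} if it kills $K\cC$ and commutes with both $\sigma_i$.
An admissible $\delta$ extends admissibly to any stable algebraic extension of $F$, by the uniqueness of the extension.
It also extends to $F(a)$ if $a$ is transcendental and $\sigma_ia=a+c_i$ with $c_i \in F$: take for $\delta a$ a solution of $\sigma_i(\delta a)=\delta a+\delta c_i$.

\smallskip\noindent\emph{Step 1: a fundamental solution.}
Choose $\nu \in K$ with $\nu^5=\lambda$, and a nonzero $\omega \in \EE$ with $\sigma_1\omega=\omega$ and $\sigma_2\omega=\nu\omega$.
Then $\omega^{60}q^{-11} \in \cC$, so $\omega$ is algebraic over $K\cC$. Let $L := K\cC(\omega,p)$.
Substitute $w=\omega\epsilon$, and let the $\sigma_i$ act on the coefficients of series in $\epsilon$, $x$, and $y$.
By \eqref{eq:law}, the curve $X := (x_2,x_3) \in \EE[[\epsilon]]^2$ satisfies
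\[
  \sigma_1X=X \, , \qquad \sigma_2X=R\circ X \, , \qquad \text{where} \quad R := \frac{p}{\tilde p}\,(\nu^2R_1, \ \nu^3R_2) \in K[[x,y]]^2 .
\]
We solve the same two equations by a map
\[
  Z = \frac1p\,(\omega^2Z_1, \ \omega^3Z_2) \, ,
\]
where $Z_1=x+\cdots$ and $Z_2=y+\cdots$ are series over $\EE$ with the same congruence conditions on degrees as $R_1$ and $R_2$.
This is possible, because each further coefficient $a$ of $Z_1$ or $Z_2$ has to satisfy $\sigma_1a=a$ and $\sigma_2a=a+c$, where $c$ is a polynomial over $L$ in coefficients of lower degree.

Four of these coefficients can be chosen explicitly. Write
\[
  R_1 = x+r_1x^2y+r_4y^4+\cdots , \qquad R_2 = y+r_2xy^2+r_3x^4+\cdots ,
\]
where the omitted terms have degree at least $12$. Let $a_1,\dots,a_4$ be the corresponding coefficients of $Z_1$ and $Z_2$.
With $\rho := \omega^5/(qp^2)$, which satisfies $\sigma_2\rho=\rho/b$, their increments $c$ are
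\[
  \rho\,qr_1 \, , \qquad \rho\,qr_2 \, , \qquad \rho\,qr_3/p \, , \qquad \rho^2q^2r_4\,p \, .
\]
On the other hand, the first coefficients of \eqref{eq:law} say that
\begin{gather*}
  \partial_1D=qr_1 \, , \qquad \partial_1(G/p)=qr_2+qr_3/p \, , \\
  \partial_2(q^2p^4H_9) \in q^2r_4\,p+K[p^{-1},D,h] \, .
\end{gather*}
Since $p,D,h$ are algebraically independent over $K$, we may compare powers of $p$.
By \eqref{eq:H9}, \eqref{eq:small}, and \eqref{eq:N}, this gives $qr_2=\partial_1(\frac12-D)$, $qr_3/p=\partial_1h$, and $q^2r_4\,p=\partial_2N$. So we take
\[
  a_1=\rho D \, , \qquad a_2=\tfrac12\rho-a_1 \, , \qquad a_3=\rho h \, , \qquad a_4=\rho^2N \, .
\]
Let $L'$ be generated over $L$ by the coefficients of $Z$.
The curve $Z^{-1}\circ X = (\epsilon^2+\cdots,\ \epsilon^3+\cdots)$ is fixed by both $\sigma_i$, so its coefficients lie in $\cC$. In particular, $L'$ contains all $H_k$.

\smallskip\noindent\emph{Step 2: from derivations to vector fields.}
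For an admissible derivation $\delta$ on $L'$, let $\xi_\delta$ be the formal vector field in the $(x,y)$-plane with components $(dZ)^{-1}\delta Z$. Thus $\delta Z=\xi_\delta Z$.
As $\delta$ kills the coefficients of $R$, the chain rule shows that $\xi_\delta$ is fixed by both $\sigma_i$. Hence its coefficients lie in $\cC$.
It follows that $\delta$ maps $L'$ to itself, and that $\xi_{[\delta,\delta']}=[\xi_{\delta'},\xi_\delta]$.

Each $\xi_\delta$ is a sum of parts of \emph{levels} $n \ge 0$, where a field of level $n$ raises degrees by $5n$.
Let $\fg_n$ be the $\cC$-space of the level $n$ parts of those $\xi_\delta$ that have no part of lower level. Then $[\fg_m,\fg_n] \subset \fg_{m+n}$.

Suppose that $\xi_\delta$ begins with $V \in \fg_n$, where $n \ge 1$.
Comparing coefficients in $\delta X=(\xi_\delta Z)\circ(Z^{-1}\circ X)$, we find that $\delta$ kills $p$, that it kills $H_{5m-1}$ and $H_{5m}$ for $m<n$, and that
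\begin{equation}\label{eq:action}
  (\delta H_{5n-1}, \ \delta H_{5n}) = \omega^{-5n} \, V(1,1) \, .
\end{equation}
Here $V(1,1) \in \cC^2$ is the value of $V$ at $x=y=1$.

\smallskip\noindent\emph{Step 3: enough vector fields.}
By Lemma \ref{lem:four}, we have the admissible derivation $\delta_0 := p\,\partial/\partial p$ on $L$, and the admissible derivations $\delta_i := \partial/\partial a_i$ on $L(a_1,a_3,a_4)$ for $i=1,3,4$. Extend all four to $L'$. Let
\[
  V_{l,m} := m\,x^ly^{m-1}\frac{\partial}{\partial x} - l\,x^{l-1}y^m\frac{\partial}{\partial y} \, .
\]
The fields $\xi_{\delta_1}$ and $\xi_{\delta_3}$ begin with $\frac12V_{2,2}$ and $-\frac15V_{5,0}$, so $V_{2,2}$ and $V_{5,0}$ lie in $\fg_1$.
The field $\xi_{\delta_4}$ begins in level $2$ and contains $y^4\,\partial/\partial x=\frac15V_{0,5}$ with coefficient $1$.
Finally, $\delta_0$ shows that the Euler field $x\,\partial/\partial x+y\,\partial/\partial y$ lies in $\fg_0$.
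Bracketing with it multiplies $y^4\,\partial/\partial x$ by $3$, and it multiplies the other monomial fields of level $2$, namely
\[
  x^3y^2\frac{\partial}{\partial x} \, , \qquad x^2y^3\frac{\partial}{\partial y} \, , \qquad x^6\frac{\partial}{\partial x} \, , \qquad x^5y\frac{\partial}{\partial y} \, ,
\]
by $4$ or $5$. Hence $V_{0,5} \in \fg_2$.

Since $[V_{2,2},V_{l,m}]=2(l-m)V_{l+1,m+1}$, we conclude that $\fg_n$ contains $V_{n+4,n-1}$ and $V_{n-2,n+3}$ for all $n \ge 2$.
Their values at $(1,1)$ are linearly independent, because
\[
  \det \begin{pmatrix} n-1 & -n-4 \\ n+3 & -n+2 \end{pmatrix} = 10(n+1) \, .
\]
For $n=1$, so are the values $(2,-2)$ and $(0,-5)$ of $V_{2,2}$ and $V_{5,0}$.

Now apply $\delta_0$, together with two such derivations for each level $1,\dots,n$, to $p,H_4,H_5,\dots,H_{5n-1},H_{5n}$.
By \eqref{eq:action}, the resulting square matrix is block triangular and invertible.
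Therefore these $2n+1$ series are algebraically independent over $K\cC \supset K(j)$.
The remaining assertions follow from Theorem \ref{thm:rel} and the fact that an algebra with $d$ generators contains at most $d$ algebraically independent elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
By \eqref{eq:small}, $D/\eta^2$ and $h/\eta^2$ have depth one, and this takes care of $k \le 8$.

Let $k \ge 9$, say $5n-1 \le k \le 5n+3$ with $n \ge 2$, and keep the notation of the previous proof.
Suppose that $H_k$ is algebraic over the field generated by finitely many functions of depth one. We may collect these in a single vector $\mathbf f$, with matrices $Q_1,Q_2$ as in the definition.
Choose an invertible $W$ over $\EE$ with $\sigma_iW=Q_iW$.
The $\sigma_i$ permute the finitely many matrices $QW$ with $Q \in \langle Q_1,Q_2\rangle$, so the entries of $W$ are algebraic over $\cC$.
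Each entry $a$ of $W^{-1}\mathbf f$ satisfies $\sigma_ia-a \in L(W)$.
Thus $\delta_1$ and $\delta_3$ extend admissibly to $L'(W,\mathbf f)$. As they kill $L(W)$, they send each such $a$ into $\cC$.
Consequently they preserve $L'(W,\mathbf f)$, and the iterated commutator $\delta := (\operatorname{ad}\delta_1)^{n-1}\delta_3$ kills $\mathbf f$. So $\delta H_k=0$.

However, $\xi_\delta$ begins with a nonzero multiple of $V_{n+4,n-1}$.
By \eqref{eq:action} and Theorem \ref{thm:rel}, $\delta$ kills $H_l$ for $l<5n-1$, and $(\delta H_{5n-1},\dots,\delta H_{5n+3})$ is a nonzero multiple of
\[
  \left( n-1, \ \ -n-4, \ \ \frac{2(n-1)}{p}, \ \ \frac{-5}{(1-q)p}, \ \ \frac{3(n-1)+2(n+4)p}{qp^2} \right) .
\]
None of these five entries vanishes, a contradiction.
\end{proof}

\end{document}
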